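\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Construction}[thm]{Construction}

\begin{document}

\title{On the walls and volumes of spaces of complete forms and of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On each Mori chamber of a Mori dream space the volume of a divisor is given by a polynomial. We ask whether this polynomial changes at every wall. We prove that it does for all spaces of complete skew-forms and for non-exceptional complete symmetric varieties, and we compute the exact order of the jump. The polynomial also changes at every wall of a Mori dream space of dimension at most three. On the other hand, we show that this fails for smooth Fano varieties in every dimension at least four, and that it can fail inside the movable cone.
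\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \textit{volume} of a divisor $L$ on a projective variety $X$ of dimension $d$ is
$$\vol(L)=\limsup_{k\to\infty}\frac{d!\,h^0(X,kL)}{k^d}.$$
If $X$ is a Mori dream space in the sense of Y. Hu and S. Keel \cite{HK00}, then $\vol$ is a polynomial on each Mori chamber. By a \textit{wall} we mean a common facet of two maximal chambers. We call a wall \textit{visible} if the polynomials on its two sides differ. When all walls are visible, their union is the locus where $\vol$ fails to be analytic on the big cone. In that case the volume alone determines the Mori chamber decomposition.

For surfaces, the relation between volumes and Zariski chambers was studied by T. Bauer, A. K\"uronya and T. Szemberg \cite{BKS04}. In higher dimension some hypothesis is needed for visibility: by the Fujiki relation, the volume of a hyperk\"ahler manifold is a single polynomial on the whole movable cone.

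Our starting point is the space $\mathcal{A}(n)$ of complete skew-forms on a vector space of dimension $n+1$. A. Massarenti \cite{Ma18} computed its Mori chambers for $n\leq 8$, and found that stable base loci do not distinguish them when $n=6,7,8$. In Section \ref{sec3} we prove that volumes do, for every $n$.

\begin{thm}\label{main}
Let $X$ be one of the following spherical varieties:
\begin{enumerate}
\item[(i)] the space of complete skew-forms $\mathcal{A}(n)$;
\item[(ii)] a complete symmetric variety that is non-exceptional, meaning that its Picard rank equals the number of its boundary divisors;
\item[(iii)] a normal $\mathbb{Q}$-factorial projective equivariant compactification of a semi-simple group, or of the space of skew-forms of maximal rank up to scalars.
\end{enumerate}
Then every wall of the Mori chamber decomposition of $\Eff(X)$ is visible. This decomposition is the chamber complex of the classes of the colors and the boundary divisors.
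\end{thm}

Case (ii) includes complete quadrics and complete collineations between spaces of equal dimension. In all three cases Proposition \ref{order} gives the exact order to which the two polynomials agree along a wall.

The Mori theory of spherical varieties is due to M. Brion \cite{Br93}, and V. Zhgoon describes the chambers of their movable cones by Gale duality \cite{Zh26}. Our contribution in Theorem \ref{main} is the statement on volumes. The description of the chambers is a by-product of the proof.

In Section \ref{sec4} we turn to arbitrary Mori dream spaces.

\begin{thm}\label{main2}
Every wall of a Mori dream space of dimension at most three is visible. For every $d\geq 4$ there is a smooth Fano variety of dimension $d$ with an invisible wall. There is a smooth Fano variety of dimension $9$ and Picard rank $3$ with an invisible wall passing through the interior of its movable cone.
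\end{thm}

The invisible walls in our examples are modelled on the Mukai flop.

These results fall short of settling any of the major open problems on Fano varieties and Mori dream spaces. Even for the question studied here, we have no criterion for visibility on an arbitrary Fano variety. In particular, we do not know whether the walls of the nef cone of a smooth Fano variety are always visible.

\subsection*{Organization of the paper}
The ground field is algebraically closed of characteristic zero. In Section \ref{sec1} we collect the facts we need on Mori chambers and spherical varieties. In Section \ref{sec2} we compute the jump of the volume across a wall. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{main2} in Section \ref{sec4}.

\section{Mori chambers and volumes of spherical varieties}\label{sec1}
Let $X$ be a Mori dream space of dimension $d$ and Picard rank $r$.

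\begin{Remark}\label{HK}
We use the following facts from \cite[Sections 1 and 2]{HK00}.

A maximal Mori chamber corresponds to a birational contraction $g:X\dasharrow Y$ with $Y$ projective and $\mathbb{Q}$-factorial. For rational $L$ in the chamber, $g_{*}L$ is semi-ample. On a resolution of $g$, the pull-back of $L$ is the pull-back of $g_{*}L$ plus an effective divisor that is exceptional over $Y$.

It follows that $\vol(L)=(g_{*}L)^d$ is a polynomial on the chamber. It also follows that, for every divisorial valuation $\nu$, the asymptotic order of vanishing $\nu(\|L\|)=\inf_k\nu(|kL|)/k$ is linear on the interior of the chamber.

The models $Y^{+},Y^{-}$ on the two sides of a wall map to the ample model $Z$ of a general rational class on the wall. Either both maps are small contractions, or one is a divisorial contraction and the other is an isomorphism.
\end{Remark}

Let $w_1,\dots,w_N\in\mathbb{R}^r$ be non-zero vectors spanning a strictly convex cone of dimension $r$. Remove from this cone all the cones spanned by fewer than $r$ of the $w_i$. The closures of the connected components of what remains are the maximal cones of the \textit{chamber complex} of the $w_i$.

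Now let $X$ be a normal $\mathbb{Q}$-factorial projective variety that is spherical under a semi-simple simply connected group $\mathcal{G}$. Let $B_1,\dots,B_N$ be its colors and boundary divisors, with classes $w_1,\dots,w_N\in N^1(X)$. The canonical section of $B_i$ is an eigenvector of the Borel subgroup, with a dominant weight $\mu_i$. If $B_i$ is a boundary divisor then $\mu_i=0$. For $a\in\mathbb{R}^N$ and $\theta\in N^1(X)$ set
$$\mu(a)=\sum_i a_i\mu_i,\qquad P(\theta)=\Big\{a\in\mathbb{R}^N_{\geq 0}\ \Big|\ \sum_i a_iw_i=\theta\Big\}.$$

We need two known results.
\begin{itemize}
\item[(a)] The Cox ring of $X$ is generated by finitely many homogeneous elements whose degrees are among the $w_i$ \cite[Theorem 4.5.4.6]{ADHL15}. Hence $X$ is a Mori dream space, and the chamber complex of the $w_i$ refines its Mori chamber decomposition \cite[Proposition 2.11]{HK00}.
\item[(b)] For a Cartier divisor $L$, the space $H^0(X,L)$ is the direct sum of the irreducible modules of highest weight $\mu(a)$, where $a$ ranges over the vectors in $\mathbb{N}^N$ with $\sum a_iB_i\sim L$ \cite{Br89}.
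\end{itemize}

For a positive root $\gamma$ of $\mathcal{G}$ put $\ell_\gamma(a)=\langle\mu(a),\gamma^{\vee}\rangle$. This is a linear form with non-negative coefficients. Let $f$ be the product of those $\ell_\gamma$ that are not identically zero. By (b) and the Weyl dimension formula there is a constant $c>0$ such that, on the big cone,
\begin{equation}\label{volume}
\vol(\theta)=c\,v(\theta),\qquad v(\theta):=\int_{P(\theta)}f.
\end{equation}
Here the fibers of $\pi:a\mapsto\sum a_iw_i$ carry the quotient of the Lebesgue measures of $\mathbb{R}^N$ and $N^1(X)$. This is Brion's formula \cite{Br89}. By (a), the function $v$ is a polynomial on each maximal cone of the chamber complex.

\section{On the jump of the volume across a wall}\label{sec2}
\begin{Notation}\label{not}
Fix two maximal cones of the chamber complex with a common facet, and a general point $\theta_0$ of that facet. Let $\xi$ be a non-zero linear form vanishing on the facet. Let $v_{+}$ and $v_{-}$ be the polynomials that agree with $v$ on the sides $\xi>0$ and $\xi<0$ respectively.

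Divide the indices into $I_{+},I_0,I_{-}$ according to the sign of $\xi(w_i)$, and put $I=I_{+}\cup I_{-}$. Both $I_{+}$ and $I_{-}$ are non-empty. By the definition of the chamber complex, the $w_i$ with $i\in I_0$ span $\ker\xi$, and $\theta_0$ lies in the relative interior of the cone they generate. Set
\begin{align*}
Q(\theta)&=\{a\in\pi^{-1}(\theta)\mid a_i\leq 0\text{ for }i\in I_{-},\ a_i\geq 0\text{ for }i\notin I_{-}\},\\
\Sigma&=\Big\{b\in\mathbb{R}^{I}\ \Big|\ \xi(w_i)b_i\geq 0\text{ for all }i\in I,\ \sum_{i\in I}\xi(w_i)b_i=1\Big\}.
\end{align*}
Thus $\Sigma$ is a simplex of dimension $|I|-1$. Finally, write $f=f_1f_2$, where $f_1$ is the product of the factors $\ell_\gamma$ that involve only variables indexed by $I$.
\end{Notation}

The next lemma is a form of P.-E. Paradan's wall-crossing formula \cite{Pa04}; see also \cite{BV12}. We include a proof.

\begin{Lemma}\label{cross}
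For $\theta$ near $\theta_0$ with $\xi(\theta)>0$ we have
$$v_{+}(\theta)-v_{-}(\theta)=(-1)^{|I_{-}|}\int_{Q(\theta)}f.$$
\end{Lemma}
\begin{proof}
For every polynomial $f$, the function $\int_{P(\theta)}f$ is a polynomial on each maximal cone of the chamber complex \cite{BV12}. So the statement makes sense for any $f$ and is linear in $f$. We may therefore take $f=\prod_i a_i^{k_i}/k_i!$.

Denote the right hand side by $u(\theta)$, for arbitrary $\theta$. On $Q(\theta)$ we have $\xi(\theta)=\sum_{i\in I}|\xi(w_i)a_i|$, which bounds the $a_i$ with $i\in I$.The remaining $a_i$ are then bounded because $\Eff(X)$ is strictly convex. Hence $u$ is well defined, and it vanishes on $\xi<0$.

The function $t^k/k!$ restricted to $t\geq0$ and the function $-t^k/k!$ restricted to $t\leq 0$ both have the Dirac measure as their $(k+1)$-st derivative. Therefore the operator
$$\partial=\prod_{i\in I}\partial_{w_i}^{\,k_i+1}$$
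satisfies $\partial v=\partial u$ in the sense of distributions. This distribution is supported on $\ker\xi$, so $\partial v_{-}=0$. Consequently $g=v-u-v_{-}$ satisfies $\partial g=0$, and near $\theta_0$ it vanishes on $\xi<0$.

Suppose that a distribution near $\theta_0$ vanishes on $\xi<0$ and is killed by some $\partial_w$ with $\xi(w)\neq0$. Then it vanishes near $\theta_0$. Applying this to the factors of $\partial$ one at a time gives $g=0$ near $\theta_0$.
\end{proof}

\begin{Proposition}\label{order}
Assume that $f_1$ does not change sign on $\Sigma$. Then $v_{+}-v_{-}$ vanishes along $\ker\xi$ to order exactly
$$|I|-1+\deg f_1.$$
In particular $v_{+}\neq v_{-}$.
\end{Proposition}
\begin{proof}
Choose $\eta$ with $\xi(\eta)=1$. For $\zeta\in\ker\xi$ let
$$P_0(\zeta)=\Big\{a'\in\mathbb{R}^{I_0}_{\geq 0}\ \Big|\ \sum_{i\in I_0}a_i'w_i=\zeta\Big\}.$$
For small $t>0$, the points of $Q(\theta_0+t\eta)$ are the pairs $(tb,a')$ with $b\in\Sigma$ and $a'\in P_0(\zeta_{t,b})$, where
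$$\zeta_{t,b}=\theta_0+t\Big(\eta-\sum_{i\in I}b_iw_i\Big).$$
By Fubini's theorem there is a constant $c'>0$ such that
$$\int_{Q(\theta_0+t\eta)}f=c'\,t^{|I|-1+\deg f_1}\int_{\Sigma}f_1(b)\Big(\int_{P_0(\zeta_{t,b})}f_2(tb,a')\,da'\Big)db.$$
The point $\theta_0$ is interior to the cone spanned by the $w_i$ with $i\in I_0$. So as $t\to0$ the inner integral converges, uniformly in $b$, to $\int_{P_0(\theta_0)}f_2(0,a')\,da'$.

This limit is positive. Indeed, $P_0(\theta_0)$ contains points with all coordinates positive, and each factor of $f_2$ has non-negative coefficients, at least one of which is positive and indexed by $I_0$.

Finally, $\int_\Sigma f_1\neq 0$, because $f_1$ is a non-zero homogeneous polynomial of constant sign on $\Sigma$. The claim now follows from Lemma \ref{cross}.
\end{proof}

\section{On the walls of spaces of complete forms}\label{sec3}
It remains to verify the sign condition of Proposition \ref{order}. We first describe the classes $w_i$ and the forms $\ell_\gamma$ in cases (i) and (ii) of Theorem \ref{main}.

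\begin{Remark}\label{data}
Let $X=\mathcal{A}(n)$ and $r=\lfloor n/2\rfloor$. By \cite[Section 3]{Ma18} the colors are the Pfaffian divisors $D_2,D_4,\dots,D_{2r}$, and the boundary divisors are the $E_j$ with $1\leq j\leq\lfloor (n-1)/2\rfloor$. The linear equivalences established there can be rewritten as
$$E_j\sim 2D_{2j}-D_{2j-2}-D_{2j+2},$$
where the terms $D_0$ and $D_{2r+2}$ are omitted. The weight of $D_{2i}$ is the fundamental weight of the $2i$-th exterior power. So each non-zero $\ell_\gamma$ is a sum $a_i+a_{i+1}+\dots+a_j$ of the variables attached to consecutive colors.

Now let $X$ be a non-exceptional complete symmetric variety. Then $\Pic(X)_{\mathbb{R}}$ is identified with the span of the restricted root system. Under this identification the boundary divisors are the simple restricted roots, and the colors are positive multiples of the fundamental weights \cite{DP83}, \cite{CM03}. A non-zero $\ell_\gamma$ is proportional to the pairing with a positive restricted root, and the support of a root is connected.
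\end{Remark}

After rescaling the classes by positive numbers, both cases have the following form.
\begin{itemize}
\item[-] The classes of the colors are a basis $\omega_1,\dots,\omega_r$ of $N^1(X)$, indexed by the vertices of a Dynkin diagram $\Gamma$ of finite type.
\item[-] The classes of the boundary divisors are $\alpha_j=\sum_iC_{ji}\omega_i$ for $j$ in a subset $J\subset\Gamma$, where $C$ is a Cartan matrix of $\Gamma$.
\item[-] The variables occurring in any one $\ell_\gamma$ are those of a connected set of vertices of $\Gamma$.
\end{itemize}

\begin{Lemma}\label{tree}
Let $\xi\neq0$ be a linear form whose kernel is spanned by some of the $\omega_i$ and some of the $\alpha_j$ with $j\in J$. Put $c_i=\xi(\omega_i)$. Then $c_i$ has constant sign on each connected component of $\{i\in\Gamma\mid c_i\neq0\}$.
\end{Lemma}
\begin{proof}
Let $Z=\{i\mid c_i=0\}$ and $H=\{j\in J\mid (Cc)_j=0\}$. By hypothesis, $c$ spans the space of solutions $e\in\mathbb{R}^{\Gamma}$ of the system
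\begin{equation}\label{system}
e_i=0\quad(i\in Z),\qquad (Ce)_j=0\quad(j\in H).
\end{equation}
Let $S$ be a connected component of $\Gamma\setminus Z$, and let $C_S$ be the corresponding Cartan matrix. Since $C_S$ is invertible, the space
$$W=\{e\in\mathbb{R}^S\mid (C_Se)_j=0\text{ for all }j\in S\cap H\}$$
has dimension $|S\setminus H|$. Every vertex outside $S$ that is adjacent to $S$ lies in $Z$. Hence $c|_S$ is a non-zero element of $W$.

We claim that each $e\in W$ extends to a solution of (\ref{system}). Let $T$ be a connected component of $\Gamma\setminus S$. If $T$ is not adjacent to $S$, set $e=0$ on $T$. Otherwise, since $\Gamma$ is a forest, exactly one edge joins $T$ to $S$. Let $s\in S$ be its endpoint, and set $e=(e_s/c_s)\,c$ on $T$.

The extended vector vanishes on $Z$. For $j\in S$ this gives $(Ce)_j=(C_Se)_j$. For $j\in T$, the number $(Ce)_j$ is a multiple of $(Cc)_j$. So $e$ solves (\ref{system}), as claimed.

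It follows that $\dim W=1$, so $S\setminus H$ consists of a single vertex. Therefore $c|_S$ is a non-zero multiple of a column of $C_S^{-1}$. All entries of the inverse of a connected Cartan matrix of finite type are positive, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider two adjacent maximal cones of the chamber complex, as in Notation \ref{not}. We check that $f_1$ does not change sign on $\Sigma$.

In cases (i) and (ii), the variables of a factor $\ell_\gamma$ of $f_1$ are indexed by a connected set of vertices on which $c_i\neq 0$. By Lemma \ref{tree} these $c_i$ all have the same sign, and so the corresponding coordinates $b_i$ have that sign on the interior of $\Sigma$. Since $\ell_\gamma$ has non-negative coefficients, it does not change sign on $\Sigma$.

In case (iii) the linear factors of $f$ come in proportional pairs. For a group compactification, $f$ is the square of the product of the positive coroots. For skew-forms, the weights have the form $(x_1,x_1,x_2,x_2,\dots)$, with a final $0$ if $n$ is even. Up to a constant, $f$ then equals $\prod_{i<j}(x_i-x_j)^4$ if $n$ is odd, and $\prod_{i<j}(x_i-x_j)^4\prod_ix_i^2$ if $n$ is even. In either situation $f_1$ is a constant multiple of a square.

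By Proposition \ref{order} and (\ref{volume}), the volume is given by different polynomials on any two adjacent maximal cones of the chamber complex. By (a), each Mori chamber is a convex union of such cones, and by Remark \ref{HK} the volume is a single polynomial on it. Hence each Mori chamber consists of exactly one cone, and all walls are visible.
\end{proof}

\begin{Remark}
The movable cone of $\mathcal{A}(8)$ has two chambers, separated by the cone spanned by $D_2,D_6,D_8$ \cite[Section 5]{Ma18}. For this wall we may take $I_{+}=\{D_4,E_2\}$ and $I_{-}=\{E_1,E_3\}$. Four positive roots give a form that involves only the variable of $D_4$. The two volume polynomials therefore differ by a polynomial vanishing to order $4-1+4=7$. So at a general point of this wall the volume is of class $C^6$ and not of class $C^7$.

For complete quadrics $f$ is a Vandermonde determinant rather than a square, so Lemma \ref{tree} is needed in that case.
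\end{Remark}

\section{On invisible walls}\label{sec4}
We begin with a criterion valid for all Mori dream spaces.

\begin{Proposition}\label{curves}
Let $Y^{+}\rightarrow Z\leftarrow Y^{-}$ be the contractions attached to a wall of a Mori dream space. If one of them is divisorial, or if both are small and one of them has fibers of dimension at most one, then the wall is visible.
\end{Proposition}
\begin{proof}
Let $L$ be a general rational class on the wall. Choose a rational class $D$ such that $L\pm D$ lies in the interior of the chamber of $Y^{\pm}$. Let $W$ be the normalized graph of $Y^{+}\dasharrow Y^{-}$. Consider the following classes on $W$:
\begin{itemize}
\item[-] $H$, the pull-back of the ample class that $L$ induces on $Z$;
\item[-] $A$, the pull-back of the push-forward of $D$ to $Y^{+}$;
\item[-] $B$, the pull-back of the push-forward of $-D$ to $Y^{-}$.
\end{itemize}
Both $A$ and $B$ are nef over $Z$. Their sum is ample over $Z$ and is represented by a divisor exceptional over $Z$. By the negativity lemma, $E=-(A+B)$ is effective and non-zero. Let $e$ be the dimension of its image in $Z$, and put
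$$s=d-1-e,\qquad m_j=E\cdot H^e\cdot A^{s-j}\cdot B^j.$$
The class $E\cdot H^e$ is represented by a non-zero effective cycle contained in fibers over $Z$. Hence all $m_j$ are non-negative, and $\sum_j\binom{s}{j}m_j>0$.

Evaluated at $L+tD$, the two volume polynomials differ by
\begin{align*}
(H+tA)^d-(H-tB)^d&=-\sum_{k=0}^{d-1}\binom dk t^{d-k}\,E\cdot H^k\sum_{i+j=d-1-k}A^i(-B)^j\\
&=-\binom de\,t^{d-e}\sum_{j=0}^s(-1)^jm_j+O(t^{d-e+1}).
\end{align*}
It is therefore enough to show that only one $m_j$ is non-zero.

If $Y^{+}\rightarrow Z$ is divisorial, then $Y^{-}=Z$ and $m_j=0$ for $j>0$. Suppose instead that both maps are small and that $Y^{+}\rightarrow Z$ has fibers of dimension at most one. Then $m_j=0$ for $j\leq s-2$. Moreover $m_s=0$ by the projection formula, since $E$ is exceptional over $Y^{-}$. The remaining cases are symmetric.
\end{proof}

In dimension four the numbers $m_1$ and $m_2$ can both be positive and can cancel. We now exhibit this on Fano varieties.

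\begin{Construction}\label{ex}
For $m\geq2$ let $F\subset\mathbb{P}^m\times\mathbb{P}^m$ be the incidence divisor of points and hyperplanes. Consider the projective bundles of one-dimensional quotients
$$X_m=\mathbb{P}_F\big(\mathcal{O}\oplus\mathcal{O}(1,1)\big),\qquad X_m'=\mathbb{P}_F\big(\mathcal{O}\oplus\mathcal{O}(1,1)\oplus\mathcal{O}(2,1)\big).$$
They are smooth of Picard rank three, and have dimensions $2m$ and $2m+1$. On either one, write $(p,q,t)$ for the class of $\mathcal{O}(p,q)$ plus $t$ times the tautological class. This class is ample when $p,q,t>0$.

The anticanonical classes are $(m-1,m-1,2)$ and $(m-3,m-2,3)$ respectively. So $X_m$ is Fano for $m\geq2$, and $X_m'$ is Fano for $m\geq 4$. In these ranges they are Mori dream spaces \cite{BCHM10}.

The summands of the bundle give fiber coordinates $y,x,x'$. These are sections of $(0,0,1)$, $(-1,-1,1)$ and $(-2,-1,1)$, and $x'$ is present only on $X_m'$.
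\end{Construction}

\begin{Proposition}\label{four}
The cone $\{-t\leq p=q\leq 0\}$ is a union of invisible walls of $X_m$.
\end{Proposition}
\begin{proof}
The space of sections of $(p,q,t)$ is
$$\bigoplus_{j=0}^t y^{t-j}x^jH^0\big(F,\mathcal{O}(p+j,q+j)\big).$$
Here $h^0(F,\mathcal{O}(a,b))$ vanishes if $a<0$ or $b<0$. Otherwise it equals
$$\binom{a+m}{m}\binom{b+m}{m}-\binom{a+m-1}{m}\binom{b+m-1}{m}.$$
So the effective cone is $\{t\geq0,\ p\geq -t,\ q\geq-t\}$. On this cone the asymptotic order of vanishing along $\{x=0\}$ is $\max(0,-p,-q)$. This function is not linear near any point with $-t<p=q<0$. By Remark \ref{HK}, all such points lie on walls.

The sum of the dimensions telescopes. For an effective class with $\min(p,q)\leq0$ it equals
$$\binom{p+t+m}{m}\binom{q+t+m}{m}.$$
Thus even the number of sections is given by the same polynomial on the two sides.
\end{proof}

Write $z_{+}=\max(z,0)$. For $t\geq 0$ the same telescoping gives
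\begin{equation}\label{volX}
\vol_{X_m}(p,q,t)=\binom{2m}{m}\Big((p+t)_{+}^m(q+t)_{+}^m-p_{+}^mq_{+}^m\Big).
\end{equation}

\begin{Proposition}\label{nine}
For $m\geq4$ the cone $\{-t\leq p=q\leq 0\}$ is a union of invisible walls of $X_m'$. Its relative interior lies in the interior of $\Mov(X_m')$.
\end{Proposition}
\begin{proof}
The class $(-1,-1,1)$ has the section $x$, and also the products of $x'$ with sections of $\mathcal{O}(1,0)$. So it is movable. Together with the nef classes $(1,0,0)$ and $(0,1,0)$, it spans the cone
$$M=\{t\geq0,\ p\geq -t,\ q\geq -t\}.$$
Hence $M\subset\Mov(X_m')$, and this proves the second claim.

The space of sections of $(p,q,t)$ is
\begin{equation}\label{secX}
\bigoplus_{j,k\geq 0,\ j+k\leq t}y^{t-j-k}x^j(x')^kH^0\big(F,\mathcal{O}(p+j+2k,q+j+k)\big).
\end{equation}
Let $\nu$ be the valuation of the weighted blow-up of $\{x=x'=0\}$ with $\nu(x)=1$ and $\nu(x')=2$. A non-zero summand of (\ref{secX}) has $j+2k\geq\max(0,-p,-q)$. For classes in $M$, equality is attained with $k=0$. So the asymptotic order along $\nu$ equals $\max(0,-p,-q)$ on $M$. As before, all points with $-t<p=q<0$ lie on walls.

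Now group the summands of (\ref{secX}) by the value of $k$ and apply (\ref{volX}). On $M$, the volume of $X_m'$ is a constant multiple of
$$\int_0^t\Big((p+t+k)^m(q+t)^m-(p+2k)_{+}^m(q+k)_{+}^m\Big)dk.$$
Consider the open cone $\{-t<q<0,\ p>\max(-t,2q)\}$, which contains every point with $-t<p=q<0$. On this cone the second term vanishes for $k\leq-q$, and $p+2k>0$ for $k\geq -q$. The integral therefore equals
$$\int_0^t(p+t+k)^m(q+t)^m\,dk-\int_{-q}^t(p+2k)^m(q+k)^m\,dk,$$
which is a single polynomial in $p,q,t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In dimension at most three, a small contraction has fibers of dimension at most one. So the first claim follows from Proposition \ref{curves}.

By Proposition \ref{four} the Fano fourfold $X_2$ has an invisible wall. So does $X_2\times\mathbb{P}^{d-4}$ for $d>4$: the order of vanishing along $\{x=0\}$ is unchanged, and the volume is multiplicative up to a constant.

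The last claim is Proposition \ref{nine} with $m=4$.
\end{proof}

\end{document}
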